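\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Differential equations of minimal order\\ on projective hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smooth hypersurfaces of degree $d\geq 43$ in $\PP^4$ carry invariant jet
differentials of order 3 vanishing on an ample divisor. So do complements of
smooth surfaces of degree $d\geq 34$ in $\PP^3$. These are the Riemann--Roch
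thresholds. In dimension $n$, we show that the optimal degree bound for the
existence of such differentials of the minimal order $n$ lies between two
constant multiples of $n^3\log n$, in both the compact and the logarithmic case.

\medskip
\noindent\textit{MSC}: 32Q45, 14J70, 14F17.\\
\textit{Keywords}: Kobayashi hyperbolicity; entire curves; jet differentials.
\end{abstract}

\section{Introduction}

Kobayashi \cite{Ko70} conjectured that a generic projective hypersurface of
large degree is hyperbolic, and that its complement is too. Guo, Hou and Xie
\cite{GHX} recently obtained the optimal degrees for almost every hypersurface
of large dimension. To constrain the entire curves of \emph{every} smooth
hypersurface $X\subset\PP^{n+1}$, one looks for sections of Demailly's bundles
$E_{k,m}T_X^*$ that vanish on an ample divisor. They exist for large $k$ when $X$
is of general type \cite{Me15,De11}, and never for $k<n$ \cite{Di08}. This paper
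asks in which degrees $d$ they exist for $k=n$.

For surfaces, Riemann--Roch and Bogomolov's vanishing theorem give them for
$d\geq15$ \cite{De95}. For threefolds, Rousseau \cite{Ro06a} found that
$\chi(X,E_{3,m}T_X^*)$ is asymptotically positive for $d\geq43$. The graded bundle
has nonzero $H^2$, however, and his estimate of this group gave sections only
for $d\geq97$, or $d\geq92$ for complements in $\PP^3$ \cite{Ro06b}. Diverio
lowered these bounds to $82$ and $75$ \cite{Di08,Di09}. With jets of order 4,
Merker \cite{Me10} reached $72$ in the compact case and Diverio \cite{Di09}
reached $67$ in the logarithmic case. We show that the Riemann--Roch threshold
is enough.

\begin{theorem}\label{T1}
Let $X\subset\PP^4$ be a smooth hypersurface of degree $d\geq43$, and $A$ an ample
line bundle. Then $H^0(X,E_{3,m}T_X^*\otimes A^{-1})\neq0$ for all large $m$. Each
section is a differential equation satisfied by all entire curves of $X$.
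\end{theorem}

\noindent The logarithmic version is the following.

\begin{theorem}\label{T2}
Let $D\subset\PP^3$ be a smooth surface of degree $d\geq34$, and $A$ an ample line
bundle. Then $H^0(\PP^3,E_{3,m}T^*_{\PP^3}(\log D)\otimes A^{-1})\neq0$ for all
large $m$. Each section is a differential equation satisfied by all entire
curves of $\PP^3\setminus D$.
\end{theorem}

In dimension $n$, Diverio \cite{Di09} proved existence at order $n$ for $d$ large.
The arguments of B\'erczi and Kirwan \cite{BK} and of Cadorel \cite{Ca} come with
explicit bounds of size $n^4$. We determine the true order of growth. Write
$H_n=1+\frac12+\dots+\frac1n$.

\begin{theorem}\label{T3}
Let $n\geq2$ and $d\geq 2+n(n+1)(nH_n+n-1)$. Let $X\subset\PP^{n+1}$ and
$D\subset\PP^n$ be smooth hypersurfaces of degree $d$. For $A$ ample and $m$ large,
the bundles $E_{n,m}T_X^*\otimes A^{-1}$ and
$E_{n,m}T^*_{\PP^n}(\log D)\otimes A^{-1}$ have nonzero sections.
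\end{theorem}

For $n=4,5$ this gives $d\geq229$ and $d\geq465$, in place of $329$ and $1222$ in
\cite{Di08}. In the opposite direction we have a vanishing theorem, valid even
for the larger Green--Griffiths bundles.

\begin{theorem}\label{T4}
Let $n$ be sufficiently large and $n\leq d\leq10^{-5}n^3\log n$. For very general
hypersurfaces $X\subset\PP^{n+1}$ and $D\subset\PP^n$ of degree $d$, and for all $m$,
\[
H^0\bigl(X,E^{GG}_{n,m}T_X^*\otimes\OO(-1)\bigr)=0,\qquad
H^0\bigl(\PP^n,E^{GG}_{n,m}T_{\PP^n}^*(\log D)\otimes\OO(-1)\bigr)=0 .
\]
\end{theorem}

\begin{corollary}
Let $\delta_n$ be the least integer such that every smooth hypersurface of degree
at least $\delta_n$ in $\PP^{n+1}$ has a nonzero jet differential of order $n$
vanishing on an ample divisor. For large $n$,
\[
10^{-5}\,n^3\log n\;\leq\;\delta_n\;\leq\;(1+o(1))\,n^3\log n .
\]
The same holds for complements in $\PP^n$.
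\end{corollary}

Theorem \ref{T3} is therefore optimal up to a constant factor. The leading term
of the Euler characteristic is negative in degree $42$ (compact case) and in
degree $33$ (logarithmic case), but we do not prove that sections are absent
there. The exact optimality of $43$ and $34$ remains open.

Here are the main ideas. Theorems \ref{T1} and \ref{T2} follow the plan of
\cite{Ro06b}: we bound $h^2$ on each Schur bundle of the graded jet bundle. The new
point is that this $h^2$ vanishes outside a thin cone of partitions. Theorem
\ref{T3} uses the algebraic Morse inequality, with a separate twist for each
graded piece. For Theorem \ref{T4} we degenerate the hypersurface and its jets
together, and cover the limit of the jet space by complete curves.

\section{Preliminaries}

\subsection{Bundles of jet differentials}

The pair $(V,\Omega)$ denotes either $(X,T_X^*)$, the \emph{compact case}, or
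$(\PP^n,T_{\PP^n}^*(\log D))$, the \emph{logarithmic case}. Here $X\subset\PP^{n+1}$ and
$D\subset\PP^n$ are smooth of degree $d$.

Local sections of $E^{GG}_{k,m}\Omega$ are polynomials of weight $m$ in the
derivatives $f',\dots,f^{(k)}$ of a germ of curve, $f^{(j)}$ having weight $j$. In
the logarithmic case one also allows the derivatives of $\log s(f)$, where $s$ is
a local equation of $D$. This bundle has a filtration with quotients
\begin{equation}\label{grGG}
S^{l_1}\Omega\otimes\dots\otimes S^{l_k}\Omega,\qquad l_1+2l_2+\dots+kl_k=m .
\end{equation}
The subbundle $E_{k,m}\Omega$ consists of the operators invariant under the
reparametrizations $t\mapsto t+a_2t^2+\cdots$. The statements on entire curves
follow from the next result.

\medskip
\noindent\textbf{Theorem \cite{GG80,De95,DL01}.} \textit{If $A$ is ample, every
section of $E_{k,m}\Omega\otimes A^{-1}$ vanishes on all entire curves of $X$,
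respectively of $\PP^n\setminus D$.}
\medskip

One section of a Green--Griffiths bundle will be enough, by a standard argument
(compare \cite{De20}).

\begin{lemma}\label{reduce}
Suppose that $E^{GG}_{k,m}\Omega\otimes\OO(-1)$ has a nonzero section for some $m$.
Then, for any line bundle $A$, so has $E_{k,m}\Omega\otimes A^{-1}$ for all large $m$.
\end{lemma}

\begin{proof}
The reparametrizations above form a unipotent group, which acts on the
finite-dimensional space $\bigoplus_{i\leq m}H^0(E^{GG}_{k,i}\Omega\otimes\OO(-1))$. It
fixes a nonzero vector $\omega$. The group is normalized by homotheties, so we
may take $\omega$ homogeneous, of weight $i\geq1$. Choose
$0\neq\eta\in H^0(\Omega(2))$. For $0\leq b<i$, the product $\omega^a\eta^b$ is a nonzero
section of $E_{k,ai+b}\Omega\otimes\OO(2b-a)$. Finally $\OO(a-2b)\otimes A^{-1}$ has
sections for large $a$.
\end{proof}

\subsection{Decomposition of the jets of order 3}

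Let $\Gamma^\lambda$ be the Schur functor of a partition $\lambda$. We use the
following results of Rousseau, with his indices renamed.

\medskip
\noindent\textbf{Theorem \cite{Ro06a}.} \textit{Let $n=3$. In both the compact and
the logarithmic case, $E_{3,m}\Omega$ has a filtration with graded bundle}
\begin{equation}\label{gr}
\bigoplus_{\substack{a,b,c,e\geq0\\ a+3b+5c+6e=m}}
\Gamma^{(a+b+2c+e,\;b+c+e,\;e)}\Omega .
\end{equation}
\textit{In the compact case, with $\kappa=81648\cdot10^6$,}
\begin{equation}\label{chi}
\begin{gathered}
\chi(X,E_{3,m}T_X^*)=\frac{d\,P(d)}{\kappa}\,m^9+O(m^8),\\
P(d)=389d^3-20739d^2+185559d-358873 .
\end{gathered}
\end{equation}

Twisting by a fixed line bundle does not change the term in $m^9$.

\subsection{Cyclic covers}

\begin{lemma}\label{cover}
Let $D=\{F=0\}\subset\PP^n$ be smooth of degree $d$, and let
$X=\{x_{n+1}^d=F\}\subset\PP^{n+1}$. If $E^{GG}_{k,m}T_X^*\otimes\OO(-1)$ has a nonzero
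section, then so has $E^{GG}_{k,dm}T^*_{\PP^n}(\log D)\otimes\OO(-1)$.
\end{lemma}

\begin{proof}
Near the ramification the cover $X\to\PP^n$ is given by $z=y^d$, and each
$y^{(j)}$ is $y$ times a polynomial in the derivatives of $\log z$. So the jet
bundles of $X$ inject into the pull-backs of the logarithmic jet bundles. The
product of the $d$ Galois conjugates of the given section is invariant. It
descends to a nonzero section of $E^{GG}_{k,dm}T^*_{\PP^n}(\log D)\otimes\OO(-d)$, which
we multiply by a form of degree $d-1$.
\end{proof}

\section{Study of the cohomology}

\subsection{Vanishing results}

\begin{lemma}\label{kodaira}
Let $E_1,\dots,E_k$ be globally generated bundles on a projective manifold $Y$,
and let $\OO(1)$ be ample. There is an integer $C\geq0$ such that
\[
H^q(Y,S^{l_1}E_1\otimes\dots\otimes S^{l_k}E_k\otimes\OO(t))=0
\]
for all $q\geq1$, all $l_i\geq0$ and all $t\geq C$.
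\end{lemma}

\begin{proof}
This is the cohomology of $\OO(l_1,\dots,l_k)\otimes\OO(t)$ on the fibre product of
the bundles $\PP(E_i)$ of quotients. That line bundle is the canonical bundle
tensored with
\[
\OO(l_1+\rk E_1,\dots,l_k+\rk E_k)\otimes
\Bigl(\OO(t)\otimes K_Y^{-1}\otimes\bigotimes\det E_i^{-1}\Bigr).
\]
This product is ample once the last factor is ample on $Y$. Apply Kodaira's
theorem.
\end{proof}

In the rest of this section $n=3$ and $d\geq5$. Put $\nu=2$ and $Q=T_{\PP^4}|_X$ in
the compact case, and $\nu=1$ and $Q=\OO(1)^{\oplus4}$ in the logarithmic case.
The differential of the defining equation gives an exact sequence
\begin{equation}\label{pres}
0\to\Omega^*\to Q\to\OO(d)\to0 .
\end{equation}
The bundles $Q(-1)$ and $Q^*(\nu)$ are globally generated, hence so is
$\Omega(\nu)$. Moreover $\det\Omega=\OO(d-3-\nu)$. For a partition
$\lambda=(\lambda_1,\lambda_2,\lambda_3)$ set
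\[
\tau(\lambda)=\nu\lambda_1+\lambda_3-(d-2)\lambda_2 .
\]

\begin{proposition}\label{H2zero}
There is a constant $C$, independent of $\lambda$, such that
$H^2(V,\Gamma^\lambda\Omega\otimes\OO(t))=0$ for $t\geq\tau(\lambda)+C$.
\end{proposition}

\begin{proof}
Let $x=\lambda_1-\lambda_2$ and $y=\lambda_2-\lambda_3$. Our bundle is a direct summand
of $B\otimes S^y\Omega^*$, where
$B=S^x\Omega\otimes(\det\Omega)^{\lambda_2}\otimes\OO(t)$. By \eqref{pres} the sequence
\[
0\to B\otimes S^y\Omega^*\to B\otimes S^yQ\to B\otimes S^{y-1}Q\otimes\OO(d)\to0
\]
is exact, the last term being zero if $y=0$. Since
$\tau=\nu x-y-(d-3-\nu)\lambda_2$, its last two terms are
\begin{gather*}
S^x(\Omega(\nu))\otimes S^y(Q(-1))\otimes\OO(t-\tau),\\
S^x(\Omega(\nu))\otimes S^{y-1}(Q(-1))\otimes\OO(t-\tau+d-1).
\end{gather*}
By Lemma \ref{kodaira} they have no higher cohomology when $t-\tau\geq C$.
\end{proof}

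\subsection{An upper bound for $h^2$}

Put $\rho=d-2+2\nu$ and $\tau_+=\max(\tau,0)$. The degree $\deg V$ is $d$ in the
compact case and $1$ in the logarithmic case. Implied constants depend only on
$(V,\Omega)$.

\begin{theorem}\label{H2}
We have
\[
h^2(V,E_{3,m}\Omega\otimes\OO(-1))\leq\frac{\nu^6\deg V}{360\,\rho^3}\,m^9+O(m^8).
\]
\end{theorem}

We first treat a single Schur bundle.

\begin{proposition}\label{H2schur}
For $|\lambda|\geq1$,
\[
h^2(V,\Gamma^\lambda\Omega\otimes\OO(-1))\leq
\frac{\nu\rho\deg V}{6}\,|\lambda|^4(\lambda_2-\lambda_3)\,\tau_+(\lambda)+O(|\lambda|^5).
\]
\end{proposition}

\begin{proof}
Write $G=\Gamma^\lambda\Omega$. Fix smooth linear sections $Z\subset Y\subset V$ of
dimensions 1 and 2. The bundle $G(\nu|\lambda|)$ is a direct summand of
$\bigotimes S^{\lambda_i}(\Omega(\nu))$. By Lemma \ref{kodaira}, after enlarging $C$,
the bundle $G(t)$ has no higher cohomology on $Y$ or on $Z$ for
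$t\geq t_1=\nu|\lambda|+C$. The restriction sequences give
\begin{align*}
h^2(V,G(t-1))&\leq h^2(V,G(t))+h^1(Y,G(t)),\\
h^1(Y,G(t-1))&\leq h^1(Y,G(t))+h^0(Z,G(t)).
\end{align*}
The second inequality shows that $h^1(Y,G(t))\leq t_1h^0(Z,G(t_1))$ for all $t\geq0$.
The first one and Proposition \ref{H2zero} then give
\[
h^2(V,G(-1))\leq(\tau_++C+1)\,t_1\,h^0(Z,G(t_1)).
\]
On the curve $Z$ the slope of $G$ is $\frac13|\lambda|(d-3-\nu)\deg V$. By
Riemann--Roch,
\[
h^0(Z,G(t_1))=\rk G\cdot\Bigl(\frac{\rho-1}{3}\,|\lambda|\deg V+O(1)\Bigr).
\]
To conclude, note that
$\rk G\leq\frac12|\lambda|^2(\lambda_2-\lambda_3)+O(|\lambda|^2)$ by Weyl's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{H2}]
We sum Proposition \ref{H2schur} over the $O(m^3)$ terms of \eqref{gr}. They
satisfy $|\lambda|\leq m$, $\lambda_2-\lambda_3=b+c$ and $\lambda_1=m-2b-3c-5e$. Hence
\[
\tau=\nu m-\rho b-(\rho+\nu)c-(\rho+3\nu-1)e\leq\nu m-\rho(b+c+e).
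\]
Comparison with the integral over a simplex gives
\[
\sum_{b,c,e\geq0}(b+c)\bigl(\nu m-\rho(b+c+e)\bigr)_+
=\frac{2(\nu m)^5}{5!\,\rho^4}+O(m^4).
\]
Multiplying by $\frac16\nu\rho\,m^4\deg V$ gives the result.
\end{proof}

\section{Jets of order 3 in dimension 3}

\begin{proof}[Proof of Theorem \ref{T1}]
On a threefold $h^0\geq\chi-h^2$. Here $\nu=2$ and $\rho=d+2$, and
$\kappa/360=2268\cdot10^5$. By \eqref{chi} and Theorem \ref{H2},
\[
h^0(X,E_{3,m}T_X^*\otimes\OO(-1))\geq
\frac{d}{\kappa}\Bigl(P(d)-\frac{64\cdot2268\cdot10^5}{(d+2)^3}\Bigr)m^9+O(m^8).
\]
The derivative $P'(d)=1167d^2-41478d+185559$ is positive for $d\geq36$, so the
bracket increases with $d$ in our range. At $d=43$ it is positive, because
\[
P(43)=201976,\qquad \frac{64\cdot2268\cdot10^5}{45^3}<159289 .
\]
Lemma \ref{reduce} completes the proof.
\end{proof}

\section{The logarithmic case}

We first compute the Euler characteristic.

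\begin{proposition}\label{chilog}
We have $\chi(\PP^3,E_{3,m}T^*_{\PP^3}(\log D))=\overline P(d)\,m^9/\kappa+O(m^8)$, where
\[
\overline P(d)=389d^3-\frac{82956}{5}d^2+\frac{604704}{5}d-193664 .
\]
\end{proposition}

This agrees with the formula in the arXiv version of \cite{Ro06b}, except that a
zero is missing there in the constant term, which should be
$-1513/637875000$.

\begin{proof}
By \eqref{gr} and Riemann--Roch, the coefficient of $m^9/\kappa$ is a universal
linear combination of the Chern numbers of $\Omega$. The total Chern class is
$(1-h)^{3+\nu}/(1-dh)$, with $h$ the hyperplane class. This gives
\[
\begin{array}{c|c|c}
 &\text{compact}&\text{logarithmic}\\ \hline
c_3& d(d^3-5d^2+10d-10)& d^3-4d^2+6d-4\\
c_1c_2-c_3& d(-5d^2+25d-40)& -4d^2+16d-20\\
c_1^3-2c_1c_2+c_3& d(15d-35)& 10d-20
\end{array}
\]
The middle column is linearly independent, so \eqref{chi} determines the three
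coefficients. They are $389$, $18794/5$ and $29233/5$. Applied to the last column
they give $\overline P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Now $\nu=1$ and $\rho=d$. Proposition \ref{chilog} and Theorem \ref{H2} give
\[
h^0(\PP^3,E_{3,m}\Omega\otimes\OO(-1))\geq
\frac1\kappa\Bigl(\overline P(d)-\frac{2268\cdot10^5}{d^3}\Bigr)m^9+O(m^8).
\]
The bracket increases for $d\geq29$. At $d=34$ we have $\overline P(34)=28152$, and
the subtracted term is less than $5771$. We conclude by Lemma \ref{reduce}.
\end{proof}

\section{Jets of order $n$ in dimension $n$}

We use the algebraic Morse inequality (see \cite{Tr95}) and a Segre class
computation like those of \cite{GG80,Ca}. Cadorel twists the whole bundle by
$\OO(2m)$. We twist the piece \eqref{grGG} only by $\OO(2|l|)$, where $|l|=\sum l_j$.

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemmas \ref{reduce} and \ref{cover} it suffices to find a nonzero section of
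$E^{GG}_{n,m}T_X^*\otimes\OO(-1)$. The function $h^0-h^1$ is superadditive in short
exact sequences. So it suffices to show that, for large $m$,
\[
\Sigma_m=\sum_{l_1+\dots+nl_n=m}(h^0-h^1)(X,G_l(-1))>0,
\qquad\text{where } G_l=\bigotimes_{j=1}^nS^{l_j}T_X^* .
\]
Let $Y$ be a hyperplane section. The restriction sequence gives
\[
(h^0-h^1)(X,G_l(t-1))\geq(h^0-h^1)(X,G_l(t))-h^0(Y,G_l(t)).
\]
Apply Lemma \ref{kodaira} to $n$ copies of $T_X^*(2)$, and take $t=2|l|+C+1$. Then
$G_l(t)$ and $G_l(t-1)$ have no higher cohomology. Iterating the inequality,
\begin{equation}\label{morse}
(h^0-h^1)(X,G_l(-1))\geq\chi(X,G_l(t))-(t+1)\,\chi(Y,G_l(t)).
\end{equation}
We have $c(T_X(-2))^{-1}=\sum s_ih^i$, where
\[
\sum s_iz^i=s(z)=(1+(d-2)z)\,r(z),\qquad r(z)=\frac{1-2z}{(1-z)^{n+2}} .
\]
The coefficients $\binom{n+1+i}{i}-2\binom{n+i}{i-1}$ of $r$ are positive for
$i\leq n$. For a multi-index $i=(i_1,\dots,i_n)$ put
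\[
u_i(l)=\prod_js_{i_j}\frac{l_j^{\,n-1+i_j}}{(n-1+i_j)!},\qquad
a_i=\prod_j\frac{s_{i_j}}{j^{\,i_j}},\qquad S_q=\sum_{|i|=q}a_i .
\]
By Riemann--Roch on the fibre product of $n$ copies of $\PP(T_X^*(2))$, the right
side of \eqref{morse} equals
\[
d\sum_{|i|=n}u_i(l)-2d\,|l|\sum_{|i|=n-1}u_i(l)+O(|l|^{n^2-1}).
\]
We sum over $l$ using
\[
\sum_{l_1+\dots+nl_n=m}\ \prod_j\frac{l_j^{\,b_j}}{b_j!}\ \sim\
\frac{m^{|b|+n-1}}{(|b|+n-1)!}\prod_jj^{-b_j-1},
\]
and obtain
\[
\Sigma_m\geq\frac{d\,m^{n^2+n-1}}{(n^2+n-1)!\,(n!)^n}
\Bigl(S_n-2\sum_{|i|=n-1}a_i\sum_j\frac{n+i_j}{j}+o(1)\Bigr).
\]
The $a_i$ are positive and the inner sum is at most $nH_n+n-1$. By the hypothesis
on $d$, it remains to prove that
\begin{equation}\label{ratio}
S_n>\frac{2(d-2)}{n(n+1)}\,S_{n-1}.
\end{equation}
Write $\prod_j(1+(d-2)z/j)=\sum e_qz^q$ and $\prod_jr(z/j)=\sum R_qz^q$. Then
$S_q=\sum_ae_aR_{q-a}$, and $R_q>0$ for $q\leq n$. By Newton's inequalities the
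sequence $(e_a)$ is log-concave. So for $1\leq a\leq n$,
\[
\frac{e_a}{e_{a-1}}\geq\frac{e_n}{e_{n-1}}=\frac{2(d-2)}{n(n+1)} .
\]
Since $e_0R_n>0$, this gives \eqref{ratio}.
\end{proof}

\section{Absence of jet differentials of order $n$}

We now prove Theorem \ref{T4}. Throughout this section $n$ is large and
$n\leq d\leq10^{-5}n^3\log n$. Fix a prime $p>d$. Let $\Bbbk=\overline{\mathbb F}_p$,
let $R$ be its ring of Witt vectors, and let $K$ be the fraction field of $R$. We
shall apply the following criterion to a space of jets.

\begin{lemma}\label{special}
Let $\XX$ be an integral, flat, quasi-projective $R$-scheme with a line bundle
$\OO(1)$. Suppose that the special fibre $\XX_0$ is nonempty, and that its
irreducible complete curves of positive degree have dense union. Then
$H^0(\XX_K,\OO(-1))=0$.
\end{lemma}

\begin{proof}
Let $\omega$ be a nonzero section, and let $\widetilde\XX\to\XX$ be the
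normalization, which is finite. Let $b/a$, with $a>0$, be the minimum of
$\ord_E\omega/\ord_Ep$ over the components $E$ of $\widetilde\XX_0$. Then
$p^{-b}\omega^a$ is a regular section of $\OO(-a)$ on $\widetilde\XX$, and it is not
identically zero on some $E$. This $E$ maps finitely onto a component of $\XX_0$.
So the complete curves of positive degree have dense union in $E$. The section
vanishes on all of them, a contradiction.
\end{proof}

\subsection{The limit equations}

Put
\[
M=\Bigl\lfloor\frac n6\Bigr\rfloor,\quad
N=\Bigl\lfloor\frac{M-1}4\Bigr\rfloor,\quad
L=\Bigl\lfloor\frac{\log n}9\Bigr\rfloor,\quad
e=\Bigl\lfloor\frac{N(d-M)}{(N+1)^2}\Bigr\rfloor,
\]
\[
h=d-M-(N+2)e,\qquad d'=d-M-e=(N+1)e+h .
\]
We have $h\leq d/(N+1)^2+N+2\leq(0.00576+o(1))\,n\log n$, while
$LM/2\sim(n\log n)/108$. So for large $n$,
\begin{equation}\label{param}
e\geq1,\qquad e/N\leq h\leq LM/2,\qquad d'\geq d/2 .
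\end{equation}

We shall write one equation for each $j\in\{1,\dots,n\}$. The $4N+1$ indices
$M\leq j\leq M+4N$ are called \emph{principal}. They are smaller than $2M$. We name
the $n+1$ homogeneous coordinates of $\PP^n$ as follows.
\begin{itemize}
\item There are $4N+2$ \emph{principal} coordinates, arranged in a row
\[
x_0,\ y_{11},y_{12},y_{13},y_{14},\ \dots,\ y_{N1},y_{N2},y_{N3},y_{N4},\ x_1 .
\]
\item There is one more coordinate for each non-principal index. It is $w$ for
the index $2M$, it is $v_l$ for the index $2M+l$ with $2M<l<4M$, and it is $z_j$
for each remaining index $j$.
\end{itemize}
The row contains $4N+1$ pairs of neighbours. The $N$ pairs $(y_{i2},y_{i3})$ are
called \emph{links}, and the other $3N+1$ are called \emph{free}. We assign the
first $3N+1$ principal indices to the free pairs and the last $N$ to the links.

To each principal index $j$ we attach an odd integer $r$, an integer $\eps$ with
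$r\eps\leq j\leq(r+1)\eps$, and a list of monomials $\mu$ of degree $d-\eps$.
\begin{itemize}
\item For the $i$-th link, $r=1$, $\eps=M$, and the list is
\[
y_{i1}^{d'}x_0^e,\quad y_{i2}^{d'}x_1^e,\quad y_{i3}^{d'}x_0^e,\quad y_{i4}^{d'}x_1^e .
\]
\item For a free pair $(y,y')$, we take $4\leq r+1\leq2n^{1/4}$ and put $k=L(r+1)$.
We choose $\eps$ so that $g=(d-\eps)/k$ is an integer. This is possible, since
the interval allowed for $\eps$ has length at least $M/(r(r+1))\geq k$. The list
is $y^{ag}y'^{\,(k-a)g}$, $0\leq a\leq k$.
\end{itemize}
We also give each monomial of the list one of the $2M-1$ coordinates $v_l$,
denoted $v_{j,\mu}$. We impose two conditions: $r$ is non-increasing in $j$, and no
coordinate is used twice with the same value of $r$.

These conditions can be met. The links need $4N\leq2M-1$ coordinates. A value
$r\geq3$ can serve $\lfloor(2M-1)/(k+1)\rfloor\geq M/k$ free pairs, and
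\begin{equation}\label{log}
\sum_r\frac{M}{L(r+1)}\geq\frac M{2L}\Bigl(\frac{\log n}4-1\Bigr)\geq M\geq3N+1 .
\end{equation}

For each coordinate $u$ of $\PP^n$ introduce variables $u[0]=u,u[1],\dots,u[n]$,
which stand for Taylor coefficients. For principal $j$, the limit equation is
\begin{equation}\label{A}
A_j:=\sum_\mu c_{j,\mu}\,\mu=0,\qquad
c_{j,\mu}=\binom\eps b\,v_{j,\mu}[r]^{\eps-b}\,v_{j,\mu}[r+1]^b,\quad b=j-r\eps .
\end{equation}
The various $c_{j,\mu}$ involve pairwise disjoint sets of variables. For
non-principal $j$, the limit equation is
\begin{equation}\label{B}
A_j:=x_0^{d-2}\bigl((d-1)x_1\,x_0[j]+x_0\,x_1[j]\bigr)+\phi_j=0,
\end{equation}
where
\[
\phi_{2M}=d\,w^{d-1}w[2M],\qquad
\phi_{2M+l}=(d-1)\,w[2M]\,v_l^{d-2}v_l[l],\qquad
\phi_j=d\,z_j^{d-1}z_j[j].
\]
Let $\mathcal Y$ be the scheme over $\Bbbk$ defined by $A_1=\dots=A_n=0$ in the open
subset
\begin{equation}\label{open}
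(x_0,x_1)\neq(0,0),\qquad(x_0,w[2M])\neq(0,0)
\end{equation}
of the projective space with coordinates $u[a]$. Call a point of $\mathcal Y$
\emph{good} if the following are all nonzero there: the principal coordinates,
the $c_{j,\mu}$, the variable $w[2M]$, and the sum of the first two terms of each
link equation.

\begin{lemma}\label{dim}
The scheme $\mathcal Y$ is nonempty of pure codimension $n$, and its good points
are dense.
\end{lemma}

\begin{proof}
The equations hold when $u[a]=0$ for all $u$ and all $a\geq1$. So $\mathcal Y$ is
nonempty, and its components have codimension at most $n$. It is enough to show
that the good points have codimension $n$ and the others have larger
codimension.

Apart from $x_0$ and $x_1$, the equations \eqref{B} share no variable with
\eqref{A}. For any fixed $(x_0,x_1)$ they impose $n-4N-1$ independent conditions.
Indeed, if $x_0\neq0$ they determine the $x_1[j]$. If $x_0=0$, then $w[2M]\neq0$ and
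they reduce to monomials in disjoint sets of variables.

Now consider \eqref{A} on the stratum where the set of vanishing principal
coordinates is exactly $I$. Each equation has its own variables, so it imposes an
independent condition unless all its monomials $\mu$ vanish. Make a tree on the
principal coordinates, with one edge for each equation. For a free pair the
edge is that pair. For the $i$-th link it is $(y_{i1},y_{i3})$ if $x_0\notin I$, and
$(y_{i2},y_{i4})$ otherwise. An equation is lost only if both ends of its edge lie
in $I$. If $I\neq\emptyset$, at most $|I|-1$ equations are lost, so this stratum of
$\mathcal Y$ has codimension at least $n+1$.

If $I=\emptyset$ the codimension is $n$ and $w[2M]$ is unconstrained. Each equation
\eqref{A} then has at least four terms in disjoint variables. So the vanishing
of one term, or of the sum of the first two, is a further condition.
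\end{proof}

\subsection{The degeneration}

For a nonzero polynomial $B$ over $\mathbb Q$, let $\val B$ be the least $p$-adic
valuation of its coefficients. Its \emph{initial form} is $p^{-\val B}B$ modulo
$p$. Given a form $F$ on $\PP^n$ and rational numbers $\sigma(u,a)$, called
\emph{scales}, we substitute
\[
u(t)=\sum_{a=0}^n\sigma(u,a)\,u[a]\,t^a
\]
for each coordinate $u$. Let $F_j$ be the coefficient of $t^j$ in the result.

\begin{proposition}\label{degen}
There are a form $F$ of degree $d$ over $\mathbb Q$, defining a smooth
hypersurface, and nonzero scales, such that $F_j$ has initial form $A_j$ for
$1\leq j\leq n$.
\end{proposition}

\begin{proof}
We start with $F=0$, with $\sigma(u,0)=1$ for all coordinates except the $v_l$, and
with all other scales zero. We modify these data finitely many times. At each
modification, $\pi$ is a new power of $p$, sufficiently high in terms of all
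earlier choices. We write $O(\pi)$ for $\pi$ times a polynomial whose coefficients
are $p$-adically bounded independently of $\pi$. Adding $O(\pi)$ to a nonzero
polynomial chosen earlier does not change its initial form.

\emph{Step 1.} Treat the principal indices $j$ in increasing order. When we reach
$j$, each series $v(t)$ with $v=v_{j,\mu}$ is divisible by $t^{r+2}$, by our two
conditions. Set $\sigma(v,r)=\pi^3$ and $\sigma(v,r+1)=\pi$. The scale of $t^{r+a}$ is
then $\pi^{3-2a}$ for $a=0,1$, and $\pi^{3-2a}O(\pi)$ for $a\geq2$. So for
$0\leq b'\leq b$ the coefficient of $t^{r\eps+b'}$ in $v(t)^\eps$ is
\[
\pi^{3\eps-2b'}\Bigl(\binom\eps{b'}v[r]^{\eps-b'}v[r+1]^{b'}+O(\pi)\Bigr).
\]
Add $\pi^{2b-3\eps-1}\sum_\mu v_{j,\mu}^\eps\,\mu$ to $F$. Then
$F_j=\pi^{-1}(A_j+O(\pi))$, and each $F_i$ with $i<j$ changes by $O(\pi)$.

\emph{Step 2.} Set $\sigma(v_l,0)=\pi$ for all $l$, and let $G=\sum_lv_l^{d-1}$. Next,
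for $l=2M+1,\dots,4M-1$ in turn, set $\sigma(v_l,l)=\pi^{-1}$. This gives $G_l$ the
initial form $(d-1)v_l^{d-2}v_l[l]$, and affects no coefficient of index less than
$l$. Now set $\sigma(w,2M)=\pi^{-2}$ and add $\pi wG$ to $F$. Then $F_j$ increases by
\[
\pi\,w\,G_j+\pi^{-1}w[2M]\,G_{j-2M}.
\]
So $F_{2M+l}$ has initial form $\phi_{2M+l}$, and the principal initial forms are
kept. Finally add $\pi^{-1}w^d$ to $F$. This affects only the indices divisible by
$2M$, and gives $F_{2M}$ the initial form $\phi_{2M}$.

\emph{Step 3.} For each remaining index $j$ in turn, set $\sigma(z_j,j)=\pi^2$ and
add $\pi^{-3}z_j^d$ to $F$. Then $F_j$ has initial form $\phi_j$, and each other $F_i$
with $i\geq1$ changes by $O(\pi)$.

\emph{Step 4.} For all non-principal $j$ set
$\sigma(x_0,j)=\sigma(x_1,j)=\pi\,p^{\val F_j}$, and add $\pi^{-1}x_0^{d-1}x_1$ to $F$.
A principal $F_j$ changes by $O(\pi)$. A non-principal one changes by
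$p^{\val F_j}(A_j-\phi_j)+O(\pi)$. All the initial forms are now the required ones.

\emph{Step 5.} Replace the scales that are still zero by $\pi$. Then add
$\pi\sum_uu^d$ to $F$. The initial forms are kept, and the hypersurface is smooth
for all but finitely many $\pi$.
\end{proof}

\subsection{Complete curves in the limit}

\begin{proposition}\label{curves}
Every good point of $\mathcal Y(\Bbbk)$ lies on an irreducible complete curve
contained in $\mathcal Y$.
\end{proposition}

The basic device is to move one root of a binary form while the others stay
fixed. Compare the descriptions of effective cones of hypersurfaces in
products by Mourougane \cite{Mo} and Ottem \cite{Ot}. We use this device twice.
The chain of links accounts for a factor of size $N^2$ in the degree. The free
pairs account for a factor of size $LM$, whose logarithm comes from \eqref{log}.

Fix homogeneous coordinates for the given good point. We work on a smooth
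projective curve $\mathcal C$ over $\Bbbk$, with a finite map
$(x_0:x_1):\mathcal C\to\PP^1$ and a point $o$ at which $x_0,x_1$ take their given
values in some trivialization. We freely replace $(\mathcal C,o)$ by finite
covers. So we may assume that $\OO_{\mathcal C}(1)$ has a root of sufficiently
divisible order, compatibly trivialized at $o$. Then $\OO_{\mathcal C}(\delta)$ makes
sense for the finitely many rational $\delta$ that occur. We call its sections
\emph{forms of degree $\delta$}. After passing to a cover, two facts hold.
\begin{itemize}
\item A form has a root of any given order.
\item A line bundle with the same degree as $\OO_{\mathcal C}(\delta)$ is isomorphic
to it. Indeed, line bundles of degree zero over $\overline{\mathbb F}_p$ are
torsion.
\end{itemize}
We write $\sim$ for equality up to a nonzero constant, and put
$s=(s_0,s_1)=(x_0^e,x_1^e)$.

\begin{lemma}\label{factor}
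Let $\ell_1,\dots,\ell_N$ be linear forms in $Z=(Z_0,Z_1)$ with nonzero coefficients
in $\Bbbk$, none vanishing at $s(o)$. There are linear forms $q_i(Z)$, whose
coefficients are forms of degree $e/N$, such that $q_i=\ell_i$ at $o$ and
$\prod q_i(s)\sim s_0^{N+1}$. The same holds with $s_1$ in place of $s_0$.
\end{lemma}

\begin{proof}
Let $\alpha=s(o)$. After rescaling $\ell_1$ we may assume
$\prod\ell_i(\alpha)=\alpha_0^{N+1}$. Then
\[
\prod\ell_i(Z)=\alpha_0Z_0^N+(\alpha_1Z_0-\alpha_0Z_1)\,B(Z)
\]
for a binary form $B$ over $\Bbbk$. The coefficient of $Z_1^N$ shows that
$B(0,1)\neq0$. Consider
\[
\Pi(Z)=s_0Z_0^N+(s_1Z_0-s_0Z_1)B=s_0\,(Z_0^N-Z_1B)+s_1\,Z_0B .
\]
The forms $Z_0^N-Z_1B$ and $Z_0B$ are coprime. Hence $\Pi$ is irreducible over
$\Bbbk(s_0/s_1)$, and it is a nonzero binary form at every point of $\mathcal C$.

On a cover, the $N$ roots of $\Pi$ are maps $\mathcal C\to\PP^1$. They are conjugate
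over $\Bbbk(s_0/s_1)$, so they have the same degree. Let $\mathcal L_i$ be the
pull-back of $\OO(1)$ by the $i$-th root. Let $q_i$ be the linear form vanishing
at that root, with coefficients generating $\mathcal L_i$. The binary forms
$\prod q_i$ and $\Pi$ are proportional and nowhere zero. So they correspond under
an isomorphism $\bigotimes\mathcal L_i\simeq\OO_{\mathcal C}(e)$.

On a further cover, therefore, each $\mathcal L_i$ is $\OO_{\mathcal C}(e/N)$ and
$\prod q_i\sim\Pi$. Reorder and rescale the $q_i$ so that $q_i=\ell_i$ at $o$. Since
$\Pi(s)=s_0^{N+1}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curves}]
We extend each coordinate $u[a]$ of the point to a form of degree 1 with that
value at $o$, in such a way that the equations hold identically.

\emph{The links.} Let $\gamma_{i1},\dots,\gamma_{i4}$ be the values at the point of
the four coefficients $c_{j,\mu}$ of the $i$-th link. Let $\ell_i'$ and $\ell_i$ be
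the values at the point of
\begin{equation}\label{lin}
\gamma_{i1}y_{i1}^{d'}Z_0+\gamma_{i2}y_{i2}^{d'}Z_1
\quad\text{and}\quad
-\gamma_{i3}y_{i3}^{d'}Z_0-\gamma_{i4}y_{i4}^{d'}Z_1 .
\end{equation}
Since the point is good, $\ell_i'(s(o))=\ell_i(s(o))\neq0$. By Lemma \ref{factor} these
linear forms extend to $q_i'$ and $q_i$ with $\prod q_i'(s)\sim s_1^{N+1}$ and
$\prod q_i(s)\sim s_0^{N+1}$. For $0\leq i\leq N$ define
\[
\theta_i\sim x_0^{\,h-e/N}\prod_{a\leq i}q_a'(s)\prod_{a>i}q_a(s),\qquad\theta_i(o)=1 .
\]
By \eqref{param} this is a form, of degree $d'-e/N$. We have
\begin{equation}\label{chain}
\theta_{i-1}\,q_i'(s)=\theta_i\,q_i(s),
\end{equation}
because the two sides are proportional and have the same nonzero value at $o$.

Taking $d'$-th roots, we define forms $y_{i1},\dots,y_{i4}$ of degree 1, with the
given values at $o$, so that the two expressions \eqref{lin} equal
$\theta_{i-1}q_i'(Z)$ and $\theta_iq_i(Z)$. We take the four coefficients of the link
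to be $\gamma_{ia}(x_0/x_0(o))^M$. The link equation then follows from
\eqref{chain}.

\emph{The free pairs.} For each free pair $(y,y')$, the forms $y^{d'}$ and
$y'^{\,d'}$ have a common factor of degree at least $d'-h$:
\begin{itemize}
\item $\theta_{i-1}$ for $(y_{i1},y_{i2})$;
\item $\theta_i$ for $(y_{i3},y_{i4})$ and for $(y_{i4},y_{i+1,1})$;
\item $\theta_0\sim x_0^{d'-e/N}$ for $(x_0,y_{11})$;
\item $x_1^{(N+1)e}$, which divides $\theta_N$, for $(y_{N4},x_1)$.
\end{itemize}
Dividing $y$ and $y'$ by a $d'$-th root of this factor gives forms $\eta,\eta'$ of
some degree $\delta\leq h/d'$. By \eqref{param},
\[
g\delta\leq\frac dk\cdot\frac{2h}d\leq\frac M{r+1}\leq\eps .
\]
Let $\gamma_0,\dots,\gamma_k$ be the values at the point of the coefficients of this
equation. The equation holds at the point, so
\[
\sum_a\gamma_aZ_0^aZ_1^{k-a}=\bigl(\eta'(o)^gZ_0-\eta(o)^gZ_1\bigr)B(Z)
\]
for a binary form $B$ over $\Bbbk$. Choose $\psi\sim x_0^{\eps-g\delta}$ with $\psi(o)=1$,
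and define forms $c_a$ of degree $\eps$ by
\[
\sum_ac_aZ_0^aZ_1^{k-a}=\psi\,\bigl(\eta'^{\,g}Z_0-\eta^gZ_1\bigr)B(Z).
\]
Then $c_a(o)=\gamma_a$ and $\sum c_ay^{ag}y'^{\,(k-a)g}=0$.

Every $c_{j,\mu}$ is now prescribed as a form of degree $\eps$, with the correct
nonzero value at $o$. We realize it by taking for $v_{j,\mu}[r]$ and
$v_{j,\mu}[r+1]$ the constant multiples of one of its $\eps$-th roots that have
the given values at $o$.

\emph{The other equations.} Take $w[2M]\sim x_1$. Take all remaining variables to
be constant multiples of $x_0$, except $x_0[j]$ and $x_1[j]$ for non-principal $j$.
Then $\phi_j=x_0^{d-1}\xi_j$, where $\xi_j$ is a constant multiple of $x_0$ or of
$x_1$. Put
\[
x_0[j]=\beta_jx_0,\qquad x_1[j]=-\xi_j-(d-1)\beta_jx_1,
\]
with $\beta_j\in\Bbbk$ chosen to give $x_0[j]$ its value at $o$. Equation \eqref{B}
holds. As $x_0(o)\neq0$, it forces $x_1[j]$ to have the correct value at $o$ as
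well.

The forms $x_0$ and $x_1\sim w[2M]$ have no common zero, so \eqref{open} holds on all
of $\mathcal C$. We have obtained a nonconstant morphism $\mathcal C\to\mathcal Y$
through the given point.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $D=\{F=0\}$ be given by Proposition \ref{degen}. Over $K$, consider the variety
$J$ of pairs $(f,\lambda)$, where $f$ is an $n$-jet in $\mathbb A^{n+1}\setminus\{0\}$,
$\lambda(t)=1+\lambda_1t+\dots+\lambda_nt^n$, and
\[
F(f(t))\equiv F(f(0))\,\lambda(t)\pmod{t^{n+1}} .
\]
Since $dF$ does not vanish, $J$ is an iterated affine bundle over the space of
pairs $(f(0),\lambda)$. So it is smooth and irreducible.

Let $\omega$ be a section of $E^{GG}_{n,m}T^*_{\PP^n}(\log D)\otimes\OO(-1)$. We evaluate
it on the jet $[f]$, trivializing $\OO(-1)$ by $f(0)$. This gives a function on the
open set $F(f(0))\neq0$ of $J$, homogeneous of degree $-1$ in $f$, and nonzero if
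$\omega$ is. The function is regular on all of $J$, because the derivatives of
$\log F(f)$ of orders $1,\dots,n$ are those of $\log\lambda$.

Write $f$ in the scaled variables $u[a]$, and put $\lambda_j=\pi\lambda_j'$ for a high
power $\pi$ of $p$. The equations of $J$ become
\[
p^{-\val F_j}\,(F_j-\pi\lambda_j'F_0)=0,\qquad1\leq j\leq n .
\]
They have coefficients in $R$ and reduce to the $A_j$. Let $\XX$ be the scheme they
define in the open subset \eqref{open} of $\PP_R^{(n+1)^2-1}\times\mathbb A_R^n$. Its
special fibre is $\mathcal Y\times\mathbb A^n$. By Lemma \ref{dim}, the $n$ equations
and $p$ form a regular sequence along this fibre, so $\XX$ is flat. Its generic
fibre is open in $J/\mathbb G_m$, so $\XX$ is integral.

By Lemma \ref{dim} and Proposition \ref{curves}, the hypothesis of Lemma
\ref{special} holds. Now $\omega$ defines a section of $\OO(-1)$ on $\XX_K$, so
$\omega=0$.

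As $D$ is defined over $\mathbb Q$, this vanishing holds over $\mathbb C$ as well, for
every $m$. Lemma \ref{cover} gives the compact vanishing for the smooth
hypersurface $\{x_{n+1}^d=F\}$. Semicontinuity, applied for each $m$, gives both
statements for very general hypersurfaces.
\end{proof}

\end{document}
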